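\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\ini}{\mathrm{in}_<}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tor}{Tor}

\title[Rank Two Quadrics and LG-Quadratic Algebras]{Rank Two Quadrics and LG-Quadratic Quotients of Exterior Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McCullough and Mere proved that the quotient of a complex exterior algebra on six variables by six generic quadrics is Koszul but not LG-quadratic. We give a short proof, based on a general fact: over an algebraically closed field, every nonzero quadratic ideal with an LG-quadratic quotient contains a nonzero product of two linear forms. The same proof gives examples in any number $n\ge 6$ of variables.
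\end{abstract}

\maketitle

\section{Introduction}

Let $E=\bigwedge_\K\langle e_1,\ldots,e_n\rangle$ be an exterior algebra over a field $\K$. McCullough and Mere \cite{MM} showed that graded quotients of $E$ satisfy
\[\text{G-quadratic}\Rightarrow\text{LG-quadratic}\Rightarrow\text{Koszul},\]
and that neither arrow can be reversed. Their main theorem \cite[Theorem 5.4]{MM} concerns the second arrow: for $\K=\C$ and $n=6$, the quotient of $E$ by six generic quadrics is Koszul but not LG-quadratic. A commutative algebra with these properties had been found earlier by Conca \cite{Conca}. Our aim is to give a simpler proof of the McCullough--Mere theorem.

Koszulness of their example is due to Fr\"oberg and L\"ofwall \cite{FL02}, so the difficulty is to exclude the LG-quadratic property. The idea of \cite{MM}, prompted by work of Eisenbud, Reeves, and Totaro \cite{ERT94}, is that the generic ideal contains no quadric of rank $2$, whereas a G-quadratic lift would have to contain one. To find that quadric, McCullough and Mere classify the graphs whose edge ideals have the required Hilbert series, put quadrics in a normal form adapted to the monomial order, and analyze the possible Gr\"obner bases case by case \cite[Lemmas 5.9--5.12]{MM}.

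We use the same obstruction, but show that it does not depend on the Hilbert series. Over an algebraically closed field, \emph{every} nonzero quadratic ideal with an LG-quadratic quotient contains a rank $2$ quadric (Theorem~\ref{obstruction}). In this generality one can induct on the number of variables. If the smallest variable occurs in a leading monomial of a quadratic Gr\"obner basis, then it divides an element of the reduced basis. If it does not, then it is regular, and a rank $2$ quadric can be lifted from the quotient by choosing an eigenvector. No graphs or normal forms are needed.

Two steps have precedents. Multiplying a quadric by a variable of its leading monomial to obtain a cubic is a device used by Nguyen \cite[Remark 3.1]{Nguyen} and in the proof of \cite[Lemma 5.12]{MM}. The use of the smallest variable parallels a familiar commutative fact: in an Artinian algebra with a quadratic Gr\"obner basis, that variable has square zero (compare \cite{ERT94}). For principal ideals, Theorem~\ref{obstruction} already follows from Nguyen's description of Koszul hypersurfaces \cite[Theorem 1.1]{Nguyen}.

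Definitions are recalled in Section~\ref{back}. Section~\ref{lg} proves the general obstruction, and Section~\ref{nonLG} deduces the McCullough--Mere theorem together with its extension to all $n\ge6$ (Theorem~\ref{main}). Section~\ref{examples} illustrates the proof and shows that the hypothesis on the field is needed.

\section{Background}\label{back}

All algebras below have the form $R=E/I$, where $E$ is an exterior algebra on finitely many variables of degree $1$ and $I$ is a proper graded ideal. Thus $x^2=0$ and $xy=-yx$ for $x,y\in R_1$.

\subsection{Rank two quadrics and regular elements}
A \textit{quadric} is an element of $E_2$. It has \textit{rank} $2$ if it is a nonzero product of two linear forms. We call $R$ \textit{resonant} if $xy=0$ for some linearly independent $x,y\in R_1$; in the language of \cite{PS15}, its resonance variety is nonzero. When $I$ is generated by quadrics, $E/I$ is resonant exactly when $I$ contains a rank $2$ quadric.

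A linear form $\ell\in R_1$ is \textit{regular} if its annihilator in $R$ equals $\ell R$. Such a form is nonzero. Linear forms $\ell_1,\ldots,\ell_d$ are a \textit{regular sequence} if each $\ell_i$ is regular on $R/(\ell_1,\ldots,\ell_{i-1})$.

\subsection{Gr\"obner bases}
We follow \cite[Chapter 5]{HH11} and consider monomials up to sign. A monomial order $<$ on $E$ has the property that $m<m'$ implies $pm<pm'$ for every monomial $p$ such that both products are nonzero. A monomial is \textit{standard} for a graded ideal $J$ if it does not lie in the initial ideal $\ini(J)$. The standard monomials form a basis of $E/J$, and every non-leading monomial of an element of the reduced Gr\"obner basis is standard. If $J$ has a Gr\"obner basis of quadrics, then
\begin{equation}\label{flag}
\text{a monomial is standard if and only if all its quadratic divisors are.}
\end{equation}

\subsection{Koszul and LG-quadratic algebras}
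The algebra $R$ is \textit{Koszul} if $\tor^R_i(\K,\K)_j=0$ for all $i\ne j$. It is \textit{G-quadratic} if its defining ideal has a Gr\"obner basis of quadrics for some choice of variables and monomial order. It is \textit{LG-quadratic} if it is isomorphic to the quotient of a G-quadratic algebra by a regular sequence of linear forms.

\section{Rank two quadrics and LG-quadratic algebras}\label{lg}

Throughout this section $\K$ is algebraically closed, of any characteristic. We prove the following.

\begin{thm}\label{obstruction}
Let $I\subseteq E$ be a nonzero ideal generated by quadrics. If $E/I$ is LG-quadratic, then $I$ contains a rank $2$ quadric.
\end{thm}

The proof has two steps. We first show that resonance passes in both directions between an algebra and its quotient by a regular linear form. We then use this to treat quadratic Gr\"obner bases by induction.

\begin{lem}\label{regular}
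Let $\ell\in R_1$ be regular. Then $R$ is resonant if and only if $R/(\ell)$ is resonant.
\end{lem}

\begin{proof}
Let $x,y\in R_1$ be independent with $xy=0$. If $\ell$ were in their span, then $\ell x=\ell y=0$, and regularity would put both $x$ and $y$ in $\K\ell$. So $x$ and $y$ remain independent modulo $\ell$, and $R/(\ell)$ is resonant.

Conversely, suppose $R/(\ell)$ is resonant. Choose $x,y\in R_1$ such that $\ell,x,y$ are independent and $xy\in\ell R_1$. Set
\[U=\spn_\K\langle \ell,x\rangle,\qquad W=\{w\in R_1\mid \ell xw=0\}.\]
Then $U\subsetneq W$, since $y\in W$. For $w\in W$, regularity gives $xw=\ell w'$ for some $w'\in R_1$. This $w'$ again lies in $W$, because
\[\ell xw'=-x\ell w'=-x^2w=0.\]
Choose such a $w'$ for each member of a basis of $W$ containing $\ell$ and $x$, taking $\ell'=-x$ and $x'=0$. This defines a linear map $\varphi\colon W\to W$ with $\varphi(U)\subseteq U$ and $xw=\ell\varphi(w)$ for all $w\in W$.

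The map induced by $\varphi$ on $W/U\neq0$ has an eigenvector. Hence there are $w\in W\setminus U$ and $\lambda,\mu,\nu\in\K$ with $\varphi(w)=\lambda w+\mu x+\nu\ell$. Therefore
\[(x-\lambda\ell)(w+\mu\ell)=xw-\ell(\lambda w+\mu x)=xw-\ell\varphi(w)=0.\]
The two factors are independent because $\ell,x,w$ are, so $R$ is resonant.
\end{proof}

\begin{prop}\label{GB}
If a nonzero ideal $J\subseteq E$ has a Gr\"obner basis of quadrics, then $A=E/J$ is resonant.
\end{prop}

\begin{proof}
We induct on the number $n$ of variables; for $n\le1$ there is no such ideal. Let $x$ be the smallest variable.

\smallskip
\textit{Case 1: Some quadratic monomial in $\ini(J)$ is divisible by $x$.}
Let $xy$ be the smallest such monomial, and let $q$ be the element of the reduced Gr\"obner basis with leading monomial $xy$. Write $q=x\ell+r$, where $\ell\in E_1$ and $r$ does not involve $x$.

Suppose $r\ne0$, and let $uv$ be its leading monomial. Then $uv$ is standard, being a non-leading monomial of $q$. Since $x<u$ and $x<v$, we have
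\[xu<uv<xy\qquad\text{and}\qquad xv<uv<xy,\]
so $xu$ and $xv$ are standard by the choice of $xy$. By \eqref{flag}, $xuv$ is standard. This is impossible, as $xuv$ is the leading monomial of $xr=xq\in J$. Thus $r=0$, and $q=x\ell$ has rank $2$.

\smallskip
\textit{Case 2: No quadratic monomial in $\ini(J)$ is divisible by $x$.}
Let $B$ be the set of standard monomials not involving $x$. By \eqref{flag}, the standard monomial basis of $A$ is $B\sqcup xB$. The kernel and the image of multiplication by $x$ are therefore both spanned by $xB$. So $x$ is regular on $A$, and $\dim_\K A/(x)=|B|$.

Write $A/(x)=\overline E/\overline J$, where $\overline E$ is the exterior algebra on the other variables, with the induced order, and $\overline J$ is obtained from $J$ by setting $x=0$. This substitution preserves the leading monomials of the quadratic Gr\"obner basis of $J$. Hence $\ini(\overline J)$ contains the ideal of $\overline E$ generated by those monomials. Both ideals have codimension $|B|$ as subspaces of $\overline E$, so they are equal. Thus $\overline J$ is nonzero and has a Gr\"obner basis of quadrics. By induction $A/(x)$ is resonant, and by Lemma~\ref{regular} so is $A$.
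\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Write $E/I\cong A/(\ell_1,\ldots,\ell_d)$, where $A=E'/J$, the ideal $J$ has a Gr\"obner basis of quadrics, and $\ell_1,\ldots,\ell_d$ is a regular sequence on $A$. If $J$ were zero, then $E/I$ would be an exterior algebra on $\dim_\K (E/I)_1=n$ variables, forcing $I=0$. So $J\neq0$, and $A$ is resonant by Proposition~\ref{GB}. Applying Lemma~\ref{regular} $d$ times shows that $E/I$ is resonant.
\end{proof}

\section{Koszul quotients of exterior algebras which are not LG-quadratic}\label{nonLG}

Now let $\K=\C$. A statement holds for $t$ \textit{generic} quadrics if it holds on a countable intersection of nonempty Zariski open subsets of $(E_2)^t$. The open sets we use are defined over $\Q$, so they contain every tuple whose coefficients are algebraically independent over $\Q$.

As in \cite{MM}, Koszulness comes from the following theorem of Fr\"oberg and L\"ofwall. For completeness we include a proof by the usual semicontinuity argument (compare \cite[Chapter 6]{PP05}).

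\begin{thm}[{\cite[Theorem 10.2]{FL02}}]\label{FL}
If $\binom n2-\frac{n^2}{4}\le t\le\binom n2$, then the quotient of $E=\bigwedge_\C\langle e_1,\ldots,e_n\rangle$ by $t$ generic quadrics is Koszul.
\end{thm}

\begin{proof}
Split the variables into two sets of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. There are $\binom n2-\lfloor n^2/4\rfloor\le t$ quadratic monomials with both variables in the same set. Extend them to a tuple $f^0$ of $t$ distinct quadratic monomials. Then $E/(f^0)$ vanishes in degree $3$, and it is Koszul because every quotient of $E$ by quadratic monomials is Koszul \cite{Froberg75}.

For $f$ in a Zariski neighborhood of $f^0$, the algebra $E/(f)$ still vanishes in degree $3$, and the quadratic monomials not in $f^0$ still form a basis in degree $2$. These algebras thus have a common basis, with structure constants that are regular functions of $f$. Computing with the bar complex shows that $\dim_\C\tor_i^{E/(f)}(\C,\C)_j$ is upper semicontinuous on this neighborhood. For each pair $i\ne j$ it vanishes at $f^0$, and hence on a nonempty open set.
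\end{proof}

We can now prove the main result. The case $n=t=6$ is \cite[Theorem 5.4]{MM}.

\begin{thm}\label{main}
Let $n\ge6$, and let $I\subseteq E=\bigwedge_\C\langle e_1,\ldots,e_n\rangle$ be generated by $t$ generic quadrics, where
\[\binom n2-\frac{n^2}{4}\le t\le\binom{n-2}{2}.\]
Then $E/I$ is Koszul and is not LG-quadratic. In particular, this holds for six generic quadrics in six variables.
\end{thm}

\begin{proof}
Theorem~\ref{FL} shows that $E/I$ is Koszul. In $\mathbb P(E_2)$, the rank $2$ quadrics form the Grassmannian of $2$-planes in $E_1$. This is a closed subvariety of dimension $2n-4$, and so of codimension
\[\binom n2-1-(2n-4)=\binom{n-2}{2}>t-1.\]
A general linear subspace of dimension $t-1$ is therefore disjoint from it. Thus the nonzero ideal $I$ contains no rank $2$ quadric, and $E/I$ is not LG-quadratic by Theorem~\ref{obstruction}.
\end{proof}

\begin{rmk}
The two bounds on $t$ differ by $(n-2)(n-6)/4$, so there are examples for every $n\ge6$. The dimension count is the one in \cite[Theorem 1.1]{PS15} and \cite[Proposition 5.5]{MM}. It excludes the LG-quadratic property on a single nonempty Zariski open set; any further genericity is used only in the theorem of Fr\"oberg and L\"ofwall.
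\end{rmk}

\section{An example}\label{examples}

The rank $2$ quadric of Proposition~\ref{GB} need not belong to the reduced Gr\"obner basis, and it need not exist over a field that is not algebraically closed. The following variant of \cite[Example 5.13]{MM} shows both points.

\begin{eg}\textbf{A real G-quadratic algebra with no rank two relation.}
In four variables, let $J$ be generated by
\[q_1=e_1e_2+e_3e_4,\qquad q_2=e_1e_3-e_2e_4,\qquad q_3=e_2e_3+e_1e_4.\]
In the reverse lexicographic order with $e_1>\cdots>e_4$, the leading monomials are $e_1e_2$, $e_1e_3$, and $e_2e_3$. Every cubic monomial is divisible by one of these, so the $q_i$ form a Gr\"obner basis. A rank $2$ quadric has square zero, while
\[(aq_1+bq_2+cq_3)^2=2(a^2+b^2+c^2)\,e_1e_2e_3e_4.\]
Hence over $\R$ the ideal $J$ contains no rank $2$ quadric.

Over $\C$, we are in Case 2 of Proposition~\ref{GB}. In Lemma~\ref{regular} take $\ell=e_4$ and $x=e_1$. Then we may take $\varphi(e_2)=e_3$ and $\varphi(e_3)=-e_2$, so $e_2+ie_3$ is an eigenvector with eigenvalue $-i$. The resulting rank $2$ quadric is
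\[(e_1+ie_4)(e_2+ie_3)=q_1+iq_2.\]
\end{eg}

\begin{thebibliography}{9}

\bibitem{Conca}
A.~Conca, \emph{Koszul algebras and their syzygies}, in Combinatorial Algebraic Geometry, Lecture Notes in Math. 2108, Springer, 2014, pp.~1--31.

\bibitem{ERT94}
D.~Eisenbud, A.~Reeves, and B.~Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math., 109 (1994), pp.~168--187.

\bibitem{Froberg75}
R.~Fr\"oberg, \emph{Determination of a class of Poincar\'e series}, Math. Scand., 37 (1975), pp.~29--39.

\bibitem{FL02}
R.~Fr\"oberg and C.~L\"ofwall, \emph{Koszul homology and Lie algebras with application to generic forms and points}, Homology Homotopy Appl., 4 (2002), no.~2, pp.~227--258.

\bibitem{HH11}
J.~Herzog and T.~Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{MM}
J.~McCullough and Z.~Mere, \emph{G-quadratic, LG-quadratic, and Koszul quotients of exterior algebras}, arXiv:2105.13457 (2021).

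\bibitem{Nguyen}
H.~D. Nguyen, \emph{Koszul hypersurfaces over the exterior algebras}, arXiv:1406.0489 (2014).

\bibitem{PS15}
S.~Papadima and A.~I. Suciu, \emph{Vanishing resonance and representations of Lie algebras}, J. Reine Angew. Math., 706 (2015), pp.~83--101.

\bibitem{PP05}
A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, American Mathematical Society, 2005.

\end{thebibliography}

\end{document}
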